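\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,tikz,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
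\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sExt}{\underline{\operatorname{Ext}}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right)}

\title[Auslander orders and surfaces glued from exact sequences]{Auslander orders over nodal stacky curves and surfaces glued from exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lekili and Polishchuk proved that the derived category of the Auslander order over a chain or a ring of stacky projective lines is a partially wrapped Fukaya category of a surface. We give a simpler proof. The order has a tilting module whose endomorphism algebra is that of an ordinary sheaf on the curve, a sum of line bundles on the components and of skyscrapers at the nodes. The surface is glued from truncated triangles, one for each of the elementary short exact sequences of line bundles and skyscrapers, so the two sides have the same algebra by construction. As an application, we also reprove the equivalences of coherent sheaves and perfect complexes on these curves with wrapped and compact Fukaya categories.
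\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact oriented surface with a line field, and let $\Lambda\subset\partial X$ be a finite set of stops. Haiden, Katzarkov and Kontsevich \cite{HKK} gave a combinatorial model for the partially wrapped Fukaya category $\WW(X,\Lambda)$. If $X$ has genus $g$ and its boundary circles carry $m_1,\ldots,m_d$ stops, we write, leaving the line field implicit,
\begin{align*}
\WW(g;m_1,\ldots,m_d):&\ \text{ the category }\WW(X,\Lambda),\\
\FF(g;m_1,\ldots,m_d):&\ \text{ its full subcategory of direct sums of curves with local systems}\\
&\ \text{ that have no endpoint on a circle without stops.}
\end{align*}
Lekili and Polishchuk \cite{LP} found nodal stacky curves mirror to such categories in every genus. The aim of this paper is to simplify the proof of their theorems.

The curves are as follows. For $a,b\ge1$, the \emph{balloon} $B(a,b)$ of \cite{STZ} is the projective line with stabilizers $\mu_a$ and $\mu_b$ at two points $q_-$ and $q_+$, which we call its \emph{poles}. We also use the affine balloons $B(0,b)=B(1,b)\setminus\{q_-\}$ and $B(a,0)=B(a,1)\setminus\{q_+\}$. Join the pole $q_+$ of $B(r_{i-1},r_i)$ to the pole $q_-$ of $B(r_i,r_{i+1})$ in a node which is \'etale locally
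\[
[\{zw=0\}/\mu_{r_i}],\qquad \zeta\cdot(z,w)=(\zeta^{k_i}z,\zeta w),\qquad r_i\ge1,\quad k_i\in(\Z/r_i)^*.
\]
Doing this for $i=1,\ldots,n-1$ gives the \emph{chain} $C(r_0,\ldots,r_n;k_1,\ldots,k_{n-1})$, in which $r_0$ and $r_n$ may be zero. Doing it for all $i\in\Z/n$ gives the \emph{ring} $R(r_1,\ldots,r_n;k_1,\ldots,k_n)$.

Let $\CC$ be one of these curves, $\pi:\wt\CC\to\CC$ its normalization, $\wt\OO=\pi_*\OO_{\wt\CC}$, and $\II\subset\OO=\OO_\CC$ the ideal of the nodes. Following Burban and Drozd \cite{BD}, one defines the \emph{Auslander order}
\[
\cA_\CC=\begin{pmatrix}\wt\OO&\II\\ \wt\OO&\OO\end{pmatrix},
\]
and denotes by $\cA_\CC\md$ the category of its coherent left modules. Put
\[
p_i=\gcd(k_i+1,r_i),\qquad d_i=r_i/p_i,\qquad
g=\begin{cases}\frac12\sum_{i=1}^{n-1}(r_i-p_i)&\text{for a chain,}\\[2pt]
1+\frac12\sum_{i=1}^{n}(r_i-p_i)&\text{for a ring.}\end{cases}
\]
The symbol $(m)^p$ stands for $m$ repeated $p$ times.

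\medskip\noindent
{\bf Theorem A} (Lekili--Polishchuk). {\it For a suitable line field there is an equivalence
\[
D^b(\cA_\CC\md)\simeq
\begin{cases}
\WW(g;r_0,(2d_1)^{p_1},\ldots,(2d_{n-1})^{p_{n-1}},r_n)&\text{if $\CC$ is a chain,}\\
\WW(g;(2d_1)^{p_1},\ldots,(2d_n)^{p_n})&\text{if $\CC$ is a ring.}
\end{cases}
\]}

\noindent
{\bf Theorem B} (Lekili--Polishchuk). {\it Let $\mathbf m=(r_0,(0)^{p_1+\ldots+p_{n-1}},r_n)$ if $\CC$ is a chain, and $\mathbf m=(0)^{p_1+\ldots+p_n}$ if $\CC$ is a ring. For a suitable line field there are equivalences
\[
D^b(\Coh\CC)\simeq\WW(g;\mathbf m),\qquad \Perf_c(\CC)\simeq\FF(g;\mathbf m),
\]
where $\Perf_c(\CC)$ consists of the perfect complexes with proper support.}

\medskip
For instance, the ring with $r_1=2g-1$ and $r_2=\ldots=r_n=1$ is mirror to a surface of genus $g$ with $n$ punctures whenever $k_1$ and $k_1+1$ are units, as they are for $k_1=1$.

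The proof starts from short exact sequences of sheaves on $\CC$,
\[
0\to L\to L'\to S\to 0,
\]
where $L$ and $L'$ are line bundles on a component and $S$ is a skyscraper. Each sequence gives an exact triangle. We draw it as an actual triangle with sides $L,L',S$, put a stop at the corner of the connecting morphism $S\to L[1]$, and glue equal sides. The stops leave only the morphisms of degree zero. On the B-side, the Auslander order has the same effect. If $G$ is a line bundle on a component or a skyscraper at a node, then $\wh G=\col{\II G}{G}$ is a module, and one two-term resolution shows that
\[
\Ext^*_{\cA_\CC}(\wh G,\wh{G'})=H^*(\CC,\sHom_\OO(G,G')).
\]
So both categories in Theorem A are described by the endomorphism algebra of a single coherent sheaf on $\CC$.

Let us compare this with earlier work. The proof in \cite{LP}, extended by Habermann \cite{Hab} to curves with generic stabilizers, generalizes the tilting complex of \cite{BD}. That complex contains shifted simple modules, so some arrows of its quiver are $\Ext^1$-classes over the order. These are found from the local theory of \cite{BD}, and generation is proved using generating sheaves on stacks. A surface is then built separately from annuli and permuted strips, and the two quivers are matched. Chains with an affine end need a further argument, by localization on both sides. Burban and Drozd \cite{BD2} (see also \cite{BDG}) construct a tilting complex for a larger class of noncommutative curves, using the recollements attached to idempotents, and refer to \cite{LP,LP2} for the A-side. Statements related to Theorem B have also been obtained from gluing theorems for categories: see \cite{STZ} for $k_i=-1$, \cite{GS} for toric boundaries, and \cite{Rho} for non-stacky chains and rings.

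In our proof of Theorem A no extension class is computed, no quivers have to be matched, and there is no localization or descent. Chains, rings and affine ends are treated together. The only input beyond standard homological algebra is the formal generator of \cite{HKK}. For Theorem B we use, as does \cite{LP}, stop removal and the classification of objects from \cite{HKK}, together with general facts on Serre quotients. However, the objects near the stops are now read off from the exact sequences, and two short arguments replace the study of completed orders and of covering surfaces.

Several ingredients are borrowed. The line bundles are those of Geigle and Lenzing \cite{GL}. Our tilting module is a variant of the Burban--Drozd complex, in which line bundles are lifted by the right adjoint of the functor ``first row'' instead of the left adjoint. The proof that it generates is an elementary form of the recollement argument. Building a surface from a gentle algebra is standard \cite{HKK,LP2,OPS}, and the plan of deducing Theorem B from a quotient and an orthogonal is that of \cite{LP}. The simplification comes from Lemma \ref{key-lem} and from letting the exact sequences build the surface.

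Section \ref{B-sec} constructs the tilting module. Section \ref{A-sec} constructs the surface and completes the proof of Theorem A. Sections \ref{loc-sec} and \ref{perf-sec} treat the two halves of Theorem B.

The ground field $\kk$ is arbitrary. In particular, its characteristic may divide $r_i$, since representations of $\mu_r$ are always $\Z/r$-graded vector spaces. Derived categories carry their usual DG-enhancements, and all equivalences between them and Fukaya categories are quasi-equivalences.

\section{Tilting modules over Auslander orders}\label{B-sec}

We call an object $T=\bigoplus T_v$ of an abelian category \emph{tilting} if $\Ext^{>0}(T,T)=0$ and the $T_v$ generate the bounded derived category by shifts and cones. The DG-category formed by the $T_v$ then has cohomology only in degree $0$, so it is formal. Hence the derived category is equivalent to the category $\Tw(\End T)$ of twisted complexes, where $\End T$ is viewed as a linear category with objects $T_v$.

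\subsection{Geigle--Lenzing tilting for balloons}

The following lemma is due to \cite{GL} in the proper case. We include a proof that covers affine balloons and all fields.

\begin{lem}\label{balloon-lem}
On $B(a,b)$ there is a tilting sum of line bundles whose endomorphism algebra is the path algebra of a quiver with the following properties.

\noindent
(i) The underlying graph is a circle, with $a$ arrows labelled $x$ pointing one way round and $b$ arrows labelled $y$ pointing the other way.

\noindent
(ii) Each $x$-arrow is an inclusion $L\to L(q_-)$, and each $y$-arrow is an inclusion $L\to L(q_+)$. Every simple sheaf at a pole is the cokernel of exactly one arrow.
\end{lem}

\begin{proof}
For $a,b\ge1$ take
\[
\OO\xrightarrow{x}\OO(q_-)\xrightarrow{x}\cdots\xrightarrow{x}\OO(aq_-),\qquad
\OO\xrightarrow{y}\OO(q_+)\xrightarrow{y}\cdots\xrightarrow{y}\OO(bq_+).
\]
The two rows share their first term, and also their last term, which is the pull-back of $\OO_{\PP^1}(1)$. This gives (i). The fibre of $\OO(q_\pm)$ at $q_\pm$ generates the character group of the stabilizer, which gives (ii).

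Push-forward to the coarse space is exact and sends $\OO(iq_-+jq_+)$ to $\OO_{\PP^1}(\lfloor i/a\rfloor+\lfloor j/b\rfloor)$. So for $L,L'$ in our list it sends $L^{-1}\otimes L'$ to $\OO_{\PP^1}(m-1)$, where $m\in\{0,1,2\}$ is the number of paths from $L$ to $L'$. Thus $\Ext^{>0}(L,L')=0$, and the paths form a basis of $\Hom(L,L')$; for $m=2$, note that $x^a$ and $y^b$ vanish at different points. By (ii), the triangulated category generated by the list contains all simple sheaves at the poles, hence all $\OO(iq_-+jq_+)$. Every coherent sheaf has a finite resolution by sums of these, by the syzygy theorem for the homogeneous coordinate ring $\kk[x,y]$.

Coherent sheaves on $B(0,b)$ are finitely generated $\Z/b$-graded $\kk[y]$-modules. The $b$ shifts of $\kk[y]$ are projective, and the monomials between them are the paths in an oriented $b$-cycle satisfying (ii). They generate, because they are the restrictions of the bundles chosen on $B(1,b)$ and every coherent sheaf extends to $B(1,b)$. The case of $B(a,0)$ is symmetric.
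\end{proof}

\subsection{Sheaves on nodal stacky curves}

Let $Z=\bigsqcup B\mu_{r_i}\subset\CC$ be the union of the nodes. The category $\Coh Z$ is semisimple, and $\II$ is an invertible ideal of $\wt\OO$. We regard line bundles on the components of $\wt\CC$ as $\wt\OO$-modules on $\CC$, omitting $\pi_*$.

Let $Q$ be the disjoint union of the quivers of Lemma \ref{balloon-lem} over the components of $\wt\CC$. For an arrow $\alpha:L\to L'$ of $Q$, let $K_\alpha$ be its cokernel on $\wt\CC$ and put $S_\alpha=\pi_*K_\alpha$. We get an exact sequence on $\CC$,
\begin{equation}\label{ses-eq}
0\to L\xrightarrow{\ \alpha\ }L'\xrightarrow{\ u_\alpha\ }S_\alpha\to0.
\end{equation}
Call $\alpha$ \emph{nodal} if $S_\alpha$ is supported at a node. Over each node lie two poles, and both map isomorphically onto it. So each simple sheaf $S$ on $Z$ is isomorphic to $S_\alpha$ for exactly two arrows, one for each branch. We fix these isomorphisms and set
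\[
T=\bigoplus_{L\text{ a vertex of }Q}L\ \oplus\bigoplus_{S\text{ simple on }Z}S,\qquad\qquad\Gamma=\End_\CC(T).
\]

\begin{lem}\label{end-lem}
The algebra $\Gamma$ is presented by the quiver obtained from $Q$ by adding the vertices $S$ and the arrows $u_\alpha$ for nodal $\alpha$, with the relations $u_\alpha\alpha=0$. Moreover, $H^{>0}(\CC,\sHom_\OO(T,T))=0$.
\end{lem}

\begin{proof}
Since $\pi$ is birational, an $\OO$-linear map between torsion-free $\wt\OO$-modules is $\wt\OO$-linear. So by Lemma \ref{balloon-lem} the line bundles contribute the path algebra of $Q$ and no higher cohomology. The other summands of $\sHom_\OO(T,T)$ are sheaves on $Z$, so they have no higher cohomology either. The only maps from a summand $S$ to $T$ are the scalar endomorphisms of $S$.

Finally, a map $L\to S$ factors through $L/\II L$, the sum of the fibres of $L$ at the poles over the nodes. Hence
\[
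\Hom_\CC(L,S)=\bigoplus_{\alpha:\,S_\alpha=S}\Hom_{\wt\CC}(L,K_\alpha).
\]
As $\Ext^1_{\wt\CC}$ vanishes between vertices of $Q$, the term indexed by $\alpha$ has the basis $u_\alpha\gamma$, where $\gamma$ runs over the paths from $L$ to the head of $\alpha$ which do not end with $\alpha$.
\end{proof}

\subsection{Passage to the Auslander order}

Write $\cA=\cA_\CC$. An $\cA$-module is a column $M=\col{M_1}{M_2}$, where $M_1$ is an $\wt\OO$-module and $M_2$ is an $\OO$-module. Multiplication by a section of $\II$ on either row factors through the other row. Therefore
\begin{equation}\label{row-eq}
\text{if one row of $M$ is zero, then $\II$ annihilates the other.}
\end{equation}
For a summand $G$ of $T$ define
\[
\wh G=\begin{pmatrix}\II G\\ G\end{pmatrix}.
\]
Here $\wh L$ is a submodule of $\col LL$, and $\cA$ acts on $\wh S=\col0S$ through its lower right entry modulo $\II$. Let $\wh T$ be the sum of these modules.

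\begin{lem}\label{key-lem}
For summands $G,G'$ of $T$, taking the second row gives an isomorphism $\sHom_\cA(\wh G,\wh{G'})\simeq\sHom_\OO(G,G')$, and $\sExt^{>0}_\cA(\wh G,\wh{G'})=0$.
\end{lem}

\begin{proof}
The assertion can be checked on a flat cover. Away from the nodes, $\cA$ is a matrix algebra and $G$ is locally free, so there is nothing to prove. Near a node we may work over
\[
R=\kk[z,w]/(zw),\qquad\wt R=\kk[z]\times\kk[w],\qquad I=(z)\oplus(w),
\]
and forget the group action. Locally $G$ is a sum of modules $R/J$ with $J=(z)$, $(w)$ or $I$, so let $G=R/J$. In each case $J$ is a direct summand of the free $\wt R$-module $I$. Hence
\[
0\to\begin{pmatrix}J\\ J\end{pmatrix}\to\begin{pmatrix}I\\ R\end{pmatrix}\to\wh G\to0
\]
is a projective resolution: the middle term is the second column of $\cA$, and the left term is isomorphic to a summand of the first column. Applying $\Hom_\cA(-,\wh{G'})$ gives the complex
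\[
G'\to\Hom_{\wt R}(J,IG'),\qquad s\mapsto(j\mapsto js).
\]
Its kernel is $\Hom_R(R/J,G')$. If $IG'=0$, the map is trivially surjective. Otherwise $G'$ is a projective $\wt R$-module, so $G'=\Hom_{\wt R}(I,IG')$, and the map is the restriction to the direct summand $J$. This is again surjective.
\end{proof}

\begin{thm}\label{tilting-thm}
The module $\wh T$ is tilting, and $\End_\cA(\wh T)=\Gamma$. Consequently, $D^b(\cA\md)\simeq\Tw(\Gamma)$.
\end{thm}

\begin{proof}
By Lemma \ref{key-lem} and the local-to-global spectral sequence,
\[
\Ext^*_\cA(\wh T,\wh T)=H^*(\CC,\sHom_\OO(T,T)).
\]
By Lemma \ref{end-lem} this is $\Gamma$, placed in degree $0$.

Let $\DD$ be the triangulated category generated by the summands of $\wh T$. By \eqref{row-eq}, a module with zero first row is a sum of modules $\wh S$, so it lies in $\DD$. For any module $M$, the action map $\col{M_1}{M_1}\to M$ is the identity on the first row, so its kernel and cokernel lie in $\DD$. Thus $M\in\DD$ if and only if $\col{M_1}{M_1}\in\DD$.

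Taking $M=\wh L$, we see that $\col VV\in\DD$ for $V=\II L$. The bundles $\II L$ generate $D^b(\Coh\wt\CC)$ by Lemma \ref{balloon-lem}, since $\II$ is invertible on $\wt\CC$. The functor $V\mapsto\col VV$ is exact, so $\col VV\in\DD$ for all $V\in\Coh\wt\CC$. Hence every $M$ lies in $\DD$.
\end{proof}

\section{Partially wrapped Fukaya categories from exact sequences}\label{A-sec}

\subsection{Dissections of surfaces}\label{diss-sec}

A \emph{dissection} of $(X,\Lambda)$, called a full formal arc system in \cite{HKK}, is a set of disjoint arcs with ends on $\partial X\setminus\Lambda$ which cut $X$ into discs with exactly one stop each. The boundary of such a disc consists alternately of arcs and of segments of $\partial X$. We call these segments \emph{corners}. The orientation of $X$ fixes a direction along $\partial X$, and a \emph{boundary path} is a path in $\partial X\setminus\Lambda$ running in this direction.

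We use the following result \cite[Sec.\ 3.3, 3.4]{HKK}.

\begin{itemize}
\item[(F1)] The graded arcs of a dissection generate $\WW(X,\Lambda)$. The morphisms between them have a basis consisting of the identities and the nonconstant boundary paths joining their ends. The product is concatenation, and there is no differential and no higher product.
\end{itemize}

In other words, the algebra of the arcs is presented by the quiver whose vertices are the arcs and whose arrows are the corners without a stop. The relations are the products of two arrows which follow each other along the boundary of a disc.

As observed in \cite[Sec.\ 2]{LP}, one can choose the line field so that this algebra lies in degree $0$. Indeed, take it tangent to the arcs, and give each arc the constant grading. Adding a half-turn of the field along a corner changes the degree of that corner by $\pm1$, so we can extend the field over the corners without a stop, giving them degree $0$. Each disc has one corner left. On it we choose the number of half-turns for which the field extends over the disc.

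\subsection{Gluing of the surface}

For each arrow $\alpha:L\to L'$ of $Q$, take a hexagon, thought of as a truncated triangle. Following \eqref{ses-eq}, label its edges in cyclic order by
\begin{equation}\label{hex-eq}
L,\quad\alpha,\quad L',\quad u_\alpha,\quad S_\alpha,\quad\delta_\alpha,
\end{equation}
and put a stop on the edge $\delta_\alpha$. Every summand of $T$ labels exactly two edges: for $L$ because $Q$ is a union of circles, and for $S$ because a node has two branches. Glue these pairs of edges, reversing their directions (Figure \ref{hex-fig}). We get a surface with stops $(X,\Lambda)$, which we orient so that boundary paths follow the order \eqref{hex-eq}.

The glued edges form a dissection, with one arc for each summand of $T$. If $\alpha$ is nodal, its disc has the three corners $\alpha,u_\alpha,\delta_\alpha$. If it is not, the edge $S_\alpha$ stays unglued, and $u_\alpha,S_\alpha,\delta_\alpha$ together form one corner containing the stop. We equip $X$ with the line field of Section \ref{diss-sec}.

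\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,scale=1.1]
\foreach \t in {0,3,6,9} \draw[blue,thick] (\t,0)--(\t,1.6);
\draw[blue,thick] (1,-0.9)--node[below,black]{$S_{\alpha'}$}(2,-0.9);
\draw[blue,thick] (4,2.5)--node[above,black]{$S_{\beta}$}(5,2.5);
\draw[blue,thick] (7,-0.9)--node[below,black]{$S_{\alpha}$}(8,-0.9);
\draw[->] (0,1.6)--node[above]{$\alpha'$}(3,1.6);
\draw[->] (3,0)--node[below right]{$u_{\alpha'}$}(2,-0.9);
\draw[->] (1,-0.9)--node[below left]{$\delta_{\alpha'}$}(0,0);
\draw[->] (6,0)--node[below]{$\beta$}(3,0);
\draw[->] (3,1.6)--node[above left]{$u_\beta$}(4,2.5);
\draw[->] (5,2.5)--node[above right]{$\delta_\beta$}(6,1.6);
\draw[->] (6,1.6)--node[above]{$\alpha$}(9,1.6);
\draw[->] (9,0)--node[below right]{$u_\alpha$}(8,-0.9);
\draw[->] (7,-0.9)--node[below left]{$\delta_\alpha$}(6,0);
\fill (0.5,-0.45) circle (2pt);
\fill (5.5,2.05) circle (2pt);
\fill (6.5,-0.45) circle (2pt);
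\node[right] at (6,0.8) {$L$};
\node[right] at (9,0.8) {$L'$};
\end{tikzpicture}
\caption{The hexagons of two $x$-arrows $\alpha',\alpha$ and a $y$-arrow $\beta$. The dots are the stops.}
\label{hex-fig}
\end{figure}

\begin{prop}\label{top-prop}
The surface $X$ is connected of genus $g$. The stops of the arrows at the $i$th node lie on $p_i$ boundary circles, with $2d_i$ stops on each. For a ring these are all the boundary circles. For a chain there are two more, with $r_0$ and $r_n$ stops.
\end{prop}

\begin{proof}
Let us walk along $\partial X$ from the stop on $\delta_\alpha$ to the next stop. By symmetry we may assume that $\alpha:L\to L'$ is an $x$-arrow; let $q$ be the pole supporting $K_\alpha$. We pass an end of the arc $L$ and go round the circle of $Q$ against the direction of $\alpha$. We enter the hexagon of a $y$-arrow $\beta$ at its tail, follow the edge $\beta$, and leave at its head. Eventually we enter the hexagon of an $x$-arrow $\alpha'$, possibly $\alpha$ itself, at its head, and then we follow $u_{\alpha'}$. The $y$-arrows are isomorphisms at $q$, so
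\begin{equation}\label{next-eq}
K_{\alpha'}\simeq L|_q\simeq K_\alpha\otimes\OO(-q).
\end{equation}

If $q$ does not lie over a node, the next stop is on $\delta_{\alpha'}$. So the stops of the arrows at $q$ fill a single circle, and there are $r_0$ or $r_n$ of them.

If $q$ lies over the $i$th node, we pass an end of the arc $S_{\alpha'}$ and reach the stop of the other arrow with this cokernel. Label each of the $2r_i$ stops at the node by its branch and by the weight $c\in\Z/r_i$ of its cokernel. The fibre of $\OO(-q)$ at $q$ is spanned by $z$ or $w$, of weight $k_i$ or $1$. By \eqref{next-eq}, consecutive stops belong to alternate branches, and $c$ increases alternately by $k_i$ and by $1$. Since $k_i+1$ has order $d_i$ in $\Z/r_i$, the walk closes up after $2d_i$ stops. This gives $p_i$ circles.

A circle without stops contains no edge $u_\alpha$, since such an edge leads to a stop. So the circles without stops are the oriented cycles of $Q$, and there is one for each of $r_0,r_n$ which is zero.

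The hexagons of a component are glued in a cycle, and components meeting at a node share an arc $S$, so $X$ is connected. Its Euler characteristic is the number of hexagons minus the number of arcs. As $Q$ has equally many arrows and vertices, $\chi(X)=-\sum r_i$, summed over the nodes. There are $\sum p_i$ boundary circles for a ring and $2+\sum p_i$ for a chain, and the formula for the genus follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
The corners without a stop are the arrows $\alpha$ of $Q$ and the $u_\alpha$ for nodal $\alpha$. The only consecutive pairs among them are $\alpha,u_\alpha$. By (F1) and Lemma \ref{end-lem}, the algebra of the arcs is $\Gamma$. Theorem \ref{tilting-thm} now gives
\begin{equation}\label{main-eq}
\WW(X,\Lambda)\simeq\Tw(\Gamma)\simeq D^b(\cA_\CC\md),
\end{equation}
where the arc labelled $G$ goes to $\wh G$. Proposition \ref{top-prop} identifies the surface.
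\end{proof}

\begin{example}
For the nodal cubic, $T=\OO_{\PP^1}\oplus\OO_{\PP^1}(1)\oplus S$. There are two hexagons, each with these three sides, and they glue to a one-holed torus with two stops. For the affine curve $zw=0$ we have $T=\kk[z]\oplus\kk[w]\oplus\kk$. Each of the two hexagons is glued to itself to form an annulus, and the annuli are joined along the arc $\kk$. The result is the pair of pants underlying $\WW(0;0,2,0)$.
\end{example}

\section{Localization}\label{loc-sec}

Let $\ov\CC\supset\CC$ be the proper curve obtained by replacing each of $r_0,r_n$ which is zero by $1$. Thus $\ov\CC\setminus\CC$ consists of at most two smooth non-stacky points. From now on $\cA$, $Q$, $\Gamma$ and $(X,\Lambda)$ refer to $\ov\CC$. In particular, $\Gamma$ is finite-dimensional and every boundary circle has a stop.

We identify the stops with the arrows of $Q$. Let $\Sigma\subset\Lambda$ consist of the nodal arrows and of the arrows whose cokernel is supported on $\ov\CC\setminus\CC$. By Proposition \ref{top-prop}, $\Sigma$ is the set of all stops on certain circles, and $(X,\Lambda\setminus\Sigma)$ has the type $(g;\mathbf m)$ of Theorem B.

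\subsection{Stop removal on the A-side}

Let $E_\alpha$ be a small arc cutting off the stop $\alpha$. We use the following result \cite[Sec.\ 3.3, 3.5]{HKK}.

\begin{itemize}
\item[(F2)] Let $A_1,\ldots,A_m$ be the sides of the disc containing the stop $\alpha$, listed in order starting from the stop. Up to shift, $E_\alpha$ is isomorphic to the complex $A_1\to\cdots\to A_m$ whose maps are the corners. The functor $\WW(X,\Lambda)\to\WW(X,\Lambda\setminus\Sigma)$, which keeps the curves and forgets the stops in $\Sigma$, is the quotient by the objects $E_\alpha$, $\alpha\in\Sigma$.
\end{itemize}

So for nodal $\alpha$, the equivalence \eqref{main-eq} takes $E_\alpha$ to a shift of the complex $\wh L\to\wh{L'}\to\wh{S_\alpha}$. Its second row is the exact sequence \eqref{ses-eq}, and its first row is $\II L\to\II L'\to0$. For the other arrows we get $\wh L\to\wh{L'}$. Thus, up to shift, $E_\alpha$ corresponds to the module
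\[
\EE_\alpha=\begin{pmatrix}\II\otimes_{\wt\OO}K_\alpha\\ 0\end{pmatrix}\ \text{ if $\alpha$ is nodal,}\qquad
\EE_\alpha=\begin{pmatrix}K_\alpha\\ K_\alpha\end{pmatrix}\ \text{ otherwise.}
\]
Let $\TT\subset D^b(\cA\md)$ be the triangulated subcategory generated by the $\EE_\alpha$ with $\alpha\in\Sigma$.

\subsection{The quotient on the B-side}

Let $P=\col{\II}{\OO}$ be the second column of $\cA$, so that $\sHom_\cA(P,M)=M_2$. The next statement corresponds to \cite[Thm.\ 4.8]{BD} and \cite[Sec.\ 3.2]{LP}.

\begin{prop}\label{quot-prop}
The exact functor $\Phi(M)=M_2|_\CC$ induces an equivalence
\[
D^b(\cA\md)/\TT\simeq D^b(\Coh\CC).
\]
\end{prop}

\begin{proof}
An exact functor with a fully faithful adjoint is a Serre quotient functor \cite[III.2]{Gab}. This applies to $M\mapsto M_2$, since its left adjoint $G\mapsto P\otimes_\OO G$ satisfies $(P\otimes_\OO G)_2=G$. Restriction of coherent sheaves to an open substack is also a Serre quotient functor, hence so is $\Phi$. By \cite[Thm.\ 3.2]{Miy}, the bounded derived category of a Serre quotient is the Verdier quotient by the complexes with cohomology in the kernel. It remains to see that $\ker\Phi$ consists of the iterated extensions of the $\EE_\alpha$ with $\alpha\in\Sigma$.

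These modules are killed by $\Phi$. Conversely, let $\Phi(M)=0$. Away from the nodes $\cA$ is a matrix algebra, so $M$ is supported at the nodes and on $\ov\CC\setminus\CC$. Its part at a point $q\in\ov\CC\setminus\CC$ is an iterated extension of $\col{\OO_q}{\OO_q}$. Its part at the nodes is $\col V0$ with $\II V=0$, by \eqref{row-eq}. So $V$ is a sum of simple sheaves at poles over the nodes. By Lemma \ref{balloon-lem}(ii), each of these is $\II\otimes_{\wt\OO}K_\alpha$ for a nodal arrow $\alpha$.
\end{proof}

\section{Perfect complexes}\label{perf-sec}

We describe on both sides the left orthogonal ${}^\perp\TT$, which consists of the objects $M$ with $\Hom^*(M,\EE_\alpha)=0$ for all $\alpha\in\Sigma$.

\subsection{The orthogonal on the B-side}

\begin{prop}\label{perf-prop}
The functor $\Phi$ restricts to an equivalence ${}^\perp\TT\simeq\Perf_c(\CC)$.
\end{prop}

\begin{proof}
Let $M\in{}^\perp\TT$. Since $\Phi$ is the Verdier quotient by $\TT$, we have
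\[
\Hom^*(M,M')=\Hom^*(\Phi M,\Phi M')\quad\text{for all }M'\in D^b(\cA\md).
\]
In particular, $\Phi$ is fully faithful on ${}^\perp\TT$. The left side has finite total dimension, because $\Gamma$ is finite-dimensional. Taking $M'=\wh S$, we find that $\bigoplus_S\Hom^*(\Phi M,S)$ is finite-dimensional. This space is dual to the sum of the derived fibres of $\Phi M$ at the nodes, so the minimal free resolutions of $\Phi M$ at the nodes are finite. Elsewhere $\CC$ is smooth, so $\Phi M$ is perfect. For $q\in\ov\CC\setminus\CC$, orthogonality gives $\Hom^*(M_2,\OO_q)=0$, so $M_2$ vanishes near $q$. Hence $\Phi M$ has proper support.

Conversely, extend $G\in\Perf_c(\CC)$ by zero to $\ov\CC$ and put $M=P\otimes^{\mathbf L}_\OO G$. This complex is bounded because $G$ is perfect, and $\Phi M=G$. For $\alpha\in\Sigma$, the sheaf $(\EE_\alpha)_2$ vanishes on $\CC$, so $\Hom^*(M,\EE_\alpha)=\Hom^*(G,(\EE_\alpha)_2)=0$.
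\end{proof}

\subsection{The orthogonal on the A-side}

The last result that we need from \cite{HKK} is the description of objects \cite[Sec.\ 4.1, Thm.\ 4.3]{HKK}.

\begin{itemize}
\item[(F3)] Every object of $\WW(X,\Lambda)$ is a direct sum of objects $(c,V)$, where $c$ is an admissible graded curve and $V$ is a local system of finite rank on it. Deform $c$ to a sequence of arcs $A_1,\ldots,A_m$ of the dissection, joined end to end by nonconstant boundary paths traversed in either direction (cyclically, if $c$ is closed). Then $(c,V)$ is a twisted complex $\bigoplus_jV\otimes A_j[n_j]$, whose differential is the sum of the joining paths tensored with isomorphisms of the fibres of $V$.
\end{itemize}

Let $J_\alpha$ be the component of $\partial X\setminus\Lambda$ which leads up to the stop $\alpha$. The next lemma is a simple instance of the description of morphisms by intersections (cf.\ \cite{OPS}), and can be checked directly.

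\begin{lem}\label{ends-lem}
The dimension of $\Hom^*((c,V),E_\alpha)$ equals the rank of $V$ times the number of endpoints of $c$ on $J_\alpha$.
\end{lem}

\begin{proof}
For an arc $A$ of the dissection, the space $\hom(A,E_\alpha)$ has by definition a basis of boundary paths, one for each end of $A$ on $J_\alpha$. All these paths, for all $A$, have the same degree, since they differ by corners of degree $0$. So $\hom(-,E_\alpha)$ is an ordinary $\Gamma$-module, without higher operations.

By (F3), the complex $\hom((c,V),E_\alpha)$ therefore has one copy of $V^*$ for each end of an $A_j$ lying on $J_\alpha$. A joining path in $J_\alpha$ maps the copy at its terminal end isomorphically to the copy at its initial end, and the differential has no other components. Each end of an $A_j$ belongs to exactly one joining path, except for the endpoints of $c$, which belong to none. Hence only the copies at the endpoints of $c$ survive in cohomology.
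\end{proof}

\subsection{Proof of Theorem B}

By \eqref{main-eq}, (F2) and Proposition \ref{quot-prop},
\[
\WW(g;\mathbf m)=\WW(X,\Lambda\setminus\Sigma)\simeq D^b(\cA\md)/\TT\simeq D^b(\Coh\CC).
\]
By Proposition \ref{perf-prop}, the image of ${}^\perp\TT$ in the category on the right is $\Perf_c(\CC)$. By (F3) and Lemma \ref{ends-lem}, ${}^\perp\TT$ corresponds to the direct sums of curves with no endpoint on any $J_\alpha$, $\alpha\in\Sigma$. These intervals make up, apart from the removed stops, exactly the circles of $(X,\Lambda\setminus\Sigma)$ without stops. So the image of ${}^\perp\TT$ in the category on the left is $\FF(g;\mathbf m)$. \qed

\begin{rmk}
The definitions leave out the chain with $n=1$ and $r_0=r_1=0$. If it is read as $\mathbb G_m$, then Sections \ref{loc-sec} and \ref{perf-sec} apply with $\ov\CC=\PP^1$. This proves Theorem A for it as well, since its Auslander order is a matrix algebra.
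\end{rmk}

\end{document}
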